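\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Uq}{\mathcal U_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathscr A}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfR}{\mathsf R}
\newcommand{\bi}{\mathbf i}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bD}{\overline\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Conf}{\mathrm{Conf}}
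\newcommand{\uf}{\mathrm{uf}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Cluster structure on quantum configuration spaces]{A direct proof of the cluster structure on quantum configuration spaces of decorated flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishibashi and Oya constructed quantum seeds for the quantum configuration space of decorated flags on a polygon, and proved that the resulting quantum cluster algebra contains this space. Their argument depends on the cluster structure of the quantized coordinate ring $\cO_q(G)$. We give a direct proof, uniform in the Lie type and in the number of flags, from textbook properties of quantum groups. It consists of one determinantal identity, a small generating set, and two elementary moves on seeds. A short additional argument shows that the inclusion is an equality for every polygon.
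\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a simply connected simple algebraic group $G$ over $\mathbb C$, and write $\sA_G=G/U^+$ for its variety of decorated flags. The space $\Conf_n\sA_G$ of $n$-tuples of decorated flags modulo $G$ is the moduli space that Fock and Goncharov \cite{FG} attach to an $n$-gon. It has a cluster structure for every $G$ \cite{GS}. Ishibashi and Oya \cite{IO} studied a quantization $\cO_q(\Conf_n\sA_G)$ built from the quantum group, which also occurs in \cite{JLSS}. Their main theorem \cite[Theorem~9.1]{IO} exhibits quantum seeds in its skew field of fractions and places the algebra inside the associated quantum cluster algebra.

Their proof covers the polygon by quadrilaterals and identifies each quadrilateral with an extension of $\cO_q(G)$. It then uses the theorem that $\cO_q(G)$ is a quantum cluster algebra with no frozen variable inverted. That theorem rests on \cite{GY20,QY} and on further work of Oya--Qin--Yakimov and Dey; see \cite[Section~8]{IO}. The proof also needs the multiplicativity of the quantum cyclic shift, a comparison with the classical seeds, and an estimate of a Gelfand--Kirillov dimension.

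The proof given here needs none of these. Its inputs are the standard facts listed in Section~\ref{s:qea}, an Ore criterion, and the definition of quantum mutation. No result of \cite{IO} is used.

\subsection{Quantum minors}
Let $n=K+2$ with $K\ge1$, and put $\cO=\cO_q(\Conf_n\sA_G)$. Let $\cO^\times=\cO_q(\Conf_n^\times\sA_G)$ be its localization at the elements $D_{i,\lambda}$ attached to the sides of the polygon. Concatenate $K$ reduced words of the longest Weyl group element into a word $(s_1,\dots,s_L)$. Following \cite{GS}, we use the word to interpolate flags along the sides. Pairing two such flags gives \emph{minors} $\Delta_s(a,b)\in\cO$ for $0\le a\le b\le L$. We write $\bD_s(a,b)$ for a suitable multiple of $\Delta_s(a,b)$ by a monomial in the $D_{i,\lambda}$.

\begin{introthm}[Proposition~\ref{p:nested}, Theorem~\ref{t:T}]\label{i:T}
Minors of nested intervals $q$-commute. If $a<b$ and $s_a=s_b=s$, then, with $A=\bD_s(a-1,b-1)$,
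\[
\bD_s(a,b)=\bigl[A^{-1}\,\bD_s(a-1,b)\,\bD_s(a,b-1)\bigr]+\Bigl[A^{-1}\prod_{t\ne s}\bD_t(a,b)^{-c_{ts}}\Bigr].
\]
\end{introthm}

\subsection{Generators}
The next statement takes the place of the cluster theory of $\cO_q(G)$.

\begin{introthm}[Theorem~\ref{t:gen}]\label{i:gen}
The algebra $\cO^\times$ is generated by the $D_{i,\lambda}^{\pm1}$ and the minors $\Delta_{s_a}(a-1,a)$.
\end{introthm}

The reason is that $q$ is generic. Taking a $q$-commutator with one of these minors reproduces the action of a Chevalley generator, so a whole representation can be reached from its lowest weight vector.

\subsection{Quantum cluster structure}
A sign sequence $\tau\in\{+,-\}^L$ prescribes a way to shrink the interval $(0,L)$ to a point, one letter at a time. The minors met on the way form a collection $\bi(\tau)$. The seeds of \cite[Theorem~9.1]{IO} are those in which the sign changes after each reduced word (Appendix~\ref{a:compare}). Thus the following statement contains that theorem.

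\begin{introthm}[Theorem~\ref{t:main}]\label{i:main}
For every $\tau$, the collection $\bi(\tau)$ is a quantum seed in the skew field of fractions of $\cO^\times$, and $\cO^\times\subset A_q(\bi(\tau))$.
\end{introthm}

Exchanging two adjacent signs either changes nothing or is the mutation given by Theorem~\ref{i:T}. Hence the generators in Theorem~\ref{i:gen} are cluster variables up to frozen factors. The same moves prove compatibility, and compatibility for the $(n+1)$-gon gives algebraic independence for the $n$-gon.

In \cite{IO} the inclusion is shown to be an equality for $n=3,4$. Using the Laurent phenomenon, we obtain this for all $n$. The proof of Theorem~\ref{i:main} does not depend on this addition.

\begin{introthm}[Theorem~\ref{t:equal}]\label{i:equal}
For every $\tau$ we have $\cO^\times=A_q(\bi(\tau))=U_q(\bi(\tau))$.
\end{introthm}

We do not reprove the other results of \cite{IO}, such as the independence of the choice of reduced words.

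\subsection{Related work}
Several ingredients have well-known models.
\begin{itemize}
\item The commutation rule for disjoint supports and the evaluation on a cyclic vector are used in \cite[Sections~4, 5 and 7]{IO}. Our brackets play the role of the matrix coefficients of their quantum Wilson lines.
\item The identity in Theorem~\ref{i:T} is a form of the Fomin--Zelevinsky determinantal identity \cite{FZ}, whose quantum versions appear in \cite{BZ,GLS}.
\item Seeds indexed by chains of intervals come from \cite{GY17} and \cite{KKOP}. The two moves are the flips and reflections of \cite{SW}; see \cite{CQW} for the relation between these languages. Rescaling by frozen variables along all mutations is used in \cite{IO,Qin,Bi}.
\item Theorem~\ref{i:gen} combines two ideas: generation by Wilson lines \cite{IOS}, and the realization of Chevalley generators by potentials at a marked point \cite{GS}.
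\item The induction proving Theorem~\ref{i:equal} is modelled on \cite{GY17}. For the abstract cluster algebras of double Bott--Samelson cells, the corresponding statement is in \cite{Qin}. Skein algebras of polygons for $SL_n$ are treated in \cite{CHW}.
\end{itemize}
We prove the versions that we need.

\subsection{General notation}
Elements $y,y'$ of a skew field \emph{$q$-commute} if $yy'=q^{\kappa}y'y$ for some $\kappa\in\frac1d\Z$, with $d$ as in Section~\ref{s:qea}. For nonzero elements with $y_iy_j=q^{\kappa_{ij}}y_jy_i$, the \emph{normalized product} is
\[
[y_1\cdots y_k]=q^{-\frac12\sum_{i<j}\kappa_{ij}}\,y_1\cdots y_k .
\]
It is unchanged when the factors are permuted, or grouped into normalized subproducts. Our conventions on seeds are in Appendix~\ref{a:qca}.

\section{Quantized enveloping algebras}\label{s:qea}

Let $(c_{st})_{s,t\in S}$ be the Cartan matrix of $G$, so that $\alpha_s=\sum_tc_{ts}\varpi_t$, and let $d$ be its determinant. We write $P\supset P_+$ for the weights and the dominant weights, and $Q_+$ for the nonnegative span of the simple roots. The invariant form is normalized so that short roots have square length $2$. It takes values in $\frac1d\Z$ on $P$. For $\gamma=\sum m_s\varpi_s$ put $\gamma_\pm=\sum\max(\pm m_s,0)\varpi_s$.

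The Weyl group $W$ has simple reflections $r_s$ and longest element $w_0$, of length $N$. Put $\gamma^*=-w_0\gamma$. We write $u\le u'$ if $\ell(u')=\ell(u)+\ell(u^{-1}u')$.

Let $\Bbbk=\Q(q^{1/2d})$ and $q_s=q^{(\alpha_s,\alpha_s)/2}$. Let $\Uq$ be the quantized enveloping algebra over $\Bbbk$, with coproduct
\[
E_s\mapsto E_s\otimes1+K_s\otimes E_s,\qquad F_s\mapsto F_s\otimes K_s^{-1}+1\otimes F_s,\qquad K_s\mapsto K_s\otimes K_s .
\]
Modules are finite-dimensional of type one, and \emph{maps} between them are $\Uq$-linear. The simple module $V(\lambda)$ has extremal vectors $v_\gamma$ for $\gamma\in W\lambda$. They are normalized by $v_{r_s\gamma}=F_s^{(k)}v_\gamma$ whenever $k=\langle\alpha_s^\vee,\gamma\rangle\ge0$ \cite[Proposition~39.3.7]{Lus}. The \emph{Cartan embedding} $V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$ and the \emph{Cartan projection} $\pi$ in the other direction are the unique maps matching $v_{\lambda+\mu}$ with $v_\lambda\otimes v_\mu$. Let
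\[
B_\lambda\colon V(\lambda)\otimes V(\lambda^*)\to\Bbbk
\]
be the map with $B_\lambda(v_\lambda\otimes v_{-\lambda})=q^{(\lambda,\lambda)/2}$. It is a perfect pairing.

We use three standard facts.
\begin{itemize}
\item[(U1)] \cite[Chapter~7]{Jan} The category of modules has a braiding
\[
\cR(m\otimes m')=q^{-(\wt m,\wt m')}\sum_{\beta\in Q_+}\Theta_\beta(m'\otimes m),
\]
where $\Theta_\beta\in(\Uq^-)_{-\beta}\otimes(\Uq^+)_\beta$, $\Theta_0=1$ and $\Theta_{\alpha_s}=-(q_s-q_s^{-1})F_s\otimes E_s$.
\item[(U2)] \cite[Section~23.3, Proposition~31.2.6]{Lus} For $\mu,\nu\in P_+$, evaluation at $v_\mu\otimes v_{-\nu}$ identifies the maps $V(\mu)\otimes V(\nu^*)\to M$ with the vectors of $M_{\mu-\nu}$ killed by $F_s^{\langle\alpha_s^\vee,\mu\rangle+1}$ and $E_s^{\langle\alpha_s^\vee,\nu\rangle+1}$ for all $s$. (The reference has the two factors in the other order; apply $\cR$.)
\item[(U3)] \cite[Chapter~5 and 8.30]{Jan} Over the local ring of $\Q[q^{1/2d}]$ at $q^{1/2d}=1$, the vectors $F_{t_1}\cdots F_{t_k}v_\lambda$ span a lattice in $V(\lambda)$ that specializes to the classical simple module. The Cartan embeddings and $\cR$ preserve these lattices. They specialize to the classical Cartan embeddings and to the flip.
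\end{itemize}

\begin{lem}\label{l:transport}
Let $\lambda,\mu\in P_+$, $u\le uw$ and $u\le uw'$. There is an element of $\Uq$, depending only on $u$ and on $\theta=w\lambda+w'\mu$, which sends $v_{w\lambda}\otimes v_{w'\mu}$ to $v_{uw\lambda}\otimes v_{uw'\mu}$. If $\theta$ is dominant, it sends $v_\theta$ to $v_{u\theta}$.

In particular, the Cartan embedding and projection match $v_{u(\lambda+\mu)}$ with $v_{u\lambda}\otimes v_{u\mu}$, and
\begin{equation}\label{e:Rext}
\cR(v_{u\lambda}\otimes v_{u'\mu})=q^{-(u\lambda,u'\mu)}\,v_{u'\mu}\otimes v_{u\lambda}\qquad\text{for }u\le u'.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $k=\langle\alpha_s^\vee,\gamma\rangle$ and $k'=\langle\alpha_s^\vee,\gamma'\rangle$ are nonnegative. The coproduct of $F_s^{(k+k')}$ is $\sum_{h+h'=k+k'}q_s^{hh'}F_s^{(h)}\otimes F_s^{(h')}K_s^{-h}$. On $v_\gamma\otimes v_{\gamma'}$ only the term $h=k$ survives, and it gives $v_{r_s\gamma}\otimes v_{r_s\gamma'}$. Iterate along a fixed reduced word of $u$. This reduces the last assertions to $u=e$, where they follow from the definitions and (U1).
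\end{proof}

\section{Quantum configuration spaces}

\subsection{Definition}
Number the vertices of the polygon $1,\dots,n$. For $x\in P_+^n$ put $V(x)=V(x_1)\otimes\dots\otimes V(x_n)$. Define $\nabla\colon V(x+y)\to V(x)\otimes V(y)$ by applying the Cartan embedding at every vertex, and then using $\cR$ to move each $V(y_i)$ to the right past the $V(x_j)$ with $j>i$.

\begin{dfn}[\cite{IO}]
The braided tensor power of $\cO_q(\sA_G)$ is the $P^n$-graded algebra $R=\bigoplus_xV(x)^*$ whose product is the transpose of $\nabla$. The \emph{quantum configuration space} is its subalgebra of invariants
\[
\cO=\cO_q(\Conf_n\sA_G)=\bigoplus_x\Hom_{\Uq}(V(x),\Bbbk).
\]
\end{dfn}

\begin{lem}
The algebras $R$ and $\cO$ are Ore domains.
\end{lem}

\begin{proof}
By (U3), $R$ has a form over the local ring at $q^{1/2d}=1$ that specializes to the domain $\Q[\sA_G^n]$. Two nonzero elements of $R$ can be rescaled to have nonzero specializations, so their product is nonzero. A domain with a finite-dimensional algebra filtration of polynomial growth is an Ore domain \cite[Proposition~A.1]{BZ}. By Weyl's dimension formula, this applies to $R$ and $\cO$, filtered by total degree.
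\end{proof}

Let $\cF\subset\cF(R)$ be the skew fields of fractions of $\cO$ and $R$. Let $D_{i,\lambda}\in\cO$ be $B_\lambda$ placed at the vertices $(i,i+1)$ if $i<n$, and at $(1,n)$ if $i=n$. The localization $\cO^\times$ is the subalgebra of $\cF$ generated by $\cO$ and all $D_{i,\lambda}^{-1}$.

\subsection{Covariants}
A \emph{covariant} of degree $x$ is a map $f\colon V(x)\to M$ to some module. Its \emph{support} is $\{i\mid x_i\ne0\}$. We regard $f$ as an element of $M\otimes R$ and multiply accordingly, so that $fg=(f\otimes g)\circ\nabla$. Let $\iota_{i,\lambda}$ be the identity of $V(\lambda)$ placed at the vertex $i$. Then $\iota_{1,x_1}\cdots\iota_{n,x_n}$ is the identity of $V(x)$. Hence every covariant is such a product followed by a map.

Write $f\prec g$ \emph{with exponent} $\kappa(f,g)$ if
\[
gf=q^{\kappa(f,g)}\,\cR\circ(fg).
\]
By naturality of $\cR$, this relation survives composing $f$ or $g$ with a map. By the hexagon identities, it passes to products in either argument, and the exponents add. If $f$ or $g$ takes values in $\Bbbk$, it reads $gf=q^{\kappa(f,g)}fg$. Put $x\cdot y=\sum_i(x_i,y_i)$.

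\begin{lem}\label{l:braid}
If $f$ is supported in $\{1,\dots,i\}$ and $g$ in $\{i,\dots,n\}$, then $f\prec g$ with exponent $\deg f\cdot\deg g$.
\end{lem}

\begin{proof}
We may assume that $f=\iota_{j,\lambda}$ and $g=\iota_{k,\mu}$ with $j\le k$. For $j<k$ the assertion is the definition of $\nabla$. For $j=k$ it follows from $\cR(v_\lambda\otimes v_\mu)=q^{-(\lambda,\mu)}v_\mu\otimes v_\lambda$.
\end{proof}

\subsection{Edge covariants}
For $1\le i<n$, \emph{edge $i$} is the side $(i,i+1)$. The side $(1,n)$ is not called an edge. Let $(\mu|\nu)_i\in P^n$ have the entry $\mu$ at $i$, the entry $\nu^*$ at $i+1$, and zeros elsewhere. For $x=(\mu|\nu)_i$ and a vector $m$ as in (U2), let $\{m\}^i_x$ be the covariant of degree $x$ with
\[
v_\mu\otimes v_{-\nu}\longmapsto q^{(\mu,\nu)/2}\,m .
\]
For example, $D_{i,\lambda}=\{1\}^i_{(\lambda|\lambda)_i}$. If $x'=(\mu'|\nu')_i$, then by Lemma~\ref{l:transport}
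\[
\nabla(v_{\mu+\mu'}\otimes v_{-\nu-\nu'})=q^{(\nu,\mu')}\,v_\mu\otimes v_{-\nu}\otimes v_{\mu'}\otimes v_{-\nu'} .
\]
Therefore
\begin{equation}\label{e:edge}
\{m\}^i_x\{m'\}^i_{x'}=q^{\omega_i(x,x')/2}\{m\otimes m'\}^i_{x+x'},\qquad\omega_i(x,x')=(\nu,\mu')-(\mu,\nu').
\end{equation}
Note that $\omega_i$ is skew-symmetric.

We extend the notation to all $\mu,\nu\in P$ and all $m\in M_{\mu-\nu}$. Take $c=(\lambda|\lambda)_i$ with $\lambda$ large, and set
\[
\{m\}^i_x=q^{-\omega_i(x,c)/2}\{m\}^i_{x+c}\,D_{i,\lambda}^{-1}\in M\otimes\cF(R).
\]
By \eqref{e:edge} this is independent of $\lambda$. Formula \eqref{e:edge} and Lemma~\ref{l:braid} remain valid for these \emph{edge covariants}, regarded as supported in $\{i,i+1\}$. Combining \eqref{e:edge} with \eqref{e:Rext}, we get
\begin{equation}\label{e:sameedge}
\{v_{u\lambda}\}^i_x\prec\{v_{u'\lambda'}\}^i_{x'}\quad\text{with exponent }(u\lambda,u'\lambda')+\omega_i(x',x)\qquad\text{for }u\le u'.
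\end{equation}

\subsection{Reduction}\label{ss:red}
The group $\Hom(P^n,\Bbbk^\times)$ acts on $\cO$ through the grading, and hence on $\cF$. Call $y\in\cF$ \emph{homogeneous of degree $x$} if every character $\chi$ multiplies it by $\chi(x)$. Applying Lemma~\ref{l:braid} to $D_{i,\lambda}$ and the $\iota_{j,\mu}$, we find for such $y$ and for $i<n$ that
\[
D_{i,\lambda}\,y=q^{(\lambda,x_i)-(\lambda^*,x_{i+1})}\,y\,D_{i,\lambda}.
\]

An \emph{edge monomial} is a normalized Laurent monomial in the $D_{i,\varpi_s}$ with $i<n$. Let $\cD$ be the group of their nonzero scalar multiples. The degrees of these $D_{i,\varpi_s}$ form a basis of a complement to $P\times0\times\dots\times0$ in $P^n$. So for homogeneous $y\ne0$ there is a unique edge monomial $D$ such that the degree of $yD$ is concentrated at the vertex $1$. We call
\[
\overline y=[yD]
\]
the \emph{reduction} of $y$. Reduction is linear on elements of a fixed degree, and it commutes with normalized products. It fixes elements of degree $0$ and sends edge monomials to $1$.

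\section{Quantum minors}

\subsection{Brackets}
Fix two edges $i<j$. Given a map $B\colon M\otimes M'\to\Bbbk$ and edge covariants $\{m\}^i_x$ and $\{p\}^j_y$ with values in $M$ and $M'$, define the \emph{bracket of type $z=(x,y)$} by
\[
\langle m,p\rangle_B=q^{x\cdot y/2}\,B\circ\bigl(\{m\}^i_x\{p\}^j_y\bigr)\in\cF .
\]
A bracket always comes with its type. We omit $B$ when it is some $B_\lambda$. Brackets of a fixed type are bilinear, and a map applied to $m$ or to $p$ may be absorbed into $B$. For brackets $Y_1,Y_2$ of types $z_k=(x_k,y_k)$, put
\[
Y_1\star Y_2=q^{-\omega(z_1,z_2)/2}Y_1Y_2,\qquad\omega(z_1,z_2)=\omega_i(x_1,x_2)+\omega_j(y_1,y_2)+x_2\cdot y_1-x_1\cdot y_2 .
\]
Since $\omega$ is skew-symmetric, the $\star$-product of brackets that commute for $\star$ is their normalized product.

\begin{lem}\label{l:bracket}
The following hold, with right-hand sides of type $z_1+z_2$.
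\begin{enumerate}
\item $\langle m_1,p_1\rangle_{B}\star\langle m_2,p_2\rangle_{B'}=\langle m_1\otimes m_2,\,p_1\otimes p_2\rangle_{B\star B'}$, where
\[
B\star B'=(B\otimes B')\circ(1\otimes\cR\otimes1).
\]
\item $\langle m_1,v_{w\lambda^*}\rangle\star\langle m_2,v_{w\mu^*}\rangle=\langle\pi(m_1\otimes m_2),\,v_{w(\lambda+\mu)^*}\rangle$ for weight vectors $m_1\in V(\lambda)$ and $m_2\in V(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), interchange $\{p_1\}^j$ and $\{m_2\}^i$ by Lemma~\ref{l:braid}, and apply \eqref{e:edge} on both edges. For (2), restrict $B_\lambda\star B_\mu$ to $V(\lambda)\otimes V(\mu)\otimes V((\lambda+\mu)^*)$ by the Cartan embedding. The result is a multiple of $B_{\lambda+\mu}\circ(\pi\otimes1)$. Both maps take the value $q^{(\lambda+\mu,\lambda+\mu)/2}$ on $v_\lambda\otimes v_\mu\otimes v_{-\lambda-\mu}$, so they are equal.
\end{proof}

By (1), the brackets $\langle1,1\rangle$ are edge monomials and are central for $\star$. Consequently, changing the type of a bracket amounts to taking its normalized product with an edge monomial.

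Now suppose that $j=i+1$. For a weight vector $m\in V(\lambda)$ put $\psi(m)=\langle m,v_{-\lambda}\rangle$, which is defined up to a factor in $\cD$. An invariant supported in $\{i,i+1,i+2\}$, with degrees $\lambda_1,\lambda_2,\lambda_3$ there, is called a \emph{corner invariant} of \emph{defect} $\lambda_1-\lambda_2^*+\lambda_3$.

\begin{lem}\label{l:corner}
A corner invariant of defect $\beta$ equals $\psi(m)$ for some $\lambda$ and some $m\in V(\lambda)$ of weight $w_0\lambda+\beta$. In particular, it vanishes unless $\beta\in Q_+$. Moreover $\psi(v_{w_0\lambda})\in\cD$.
\end{lem}

\begin{proof}
Put $\lambda=\lambda_3^*$. Since $B_\lambda$ is perfect, the invariant equals $B_\lambda\circ(f\,\iota_{i+2,\lambda^*})$ for a covariant $f=\{m\}^i$ with $\wt m=\lambda_1-\lambda_2^*$. Here $\iota_{i+2,\lambda^*}=\{v_{-\lambda}\}^{i+1}$. For $f=\iota_{i+1,\lambda}=\{v_{w_0\lambda}\}^i$ we obtain $D_{i+1,\lambda}$.
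\end{proof}

\subsection{Minors attached to a word}
For $\gamma\in W\lambda$, the vector $v_\gamma$ satisfies the conditions of (U2) with $\mu=\gamma_+$ and $\nu=\gamma_-$. We thus have a covariant without denominators,
\[
\Phi^i_\gamma=\{v_\gamma\}^i_{(\gamma_+|\gamma_-)_i}.
\]
These covariants interpolate between $\Phi^i_\lambda=\iota_{i,\lambda}$ and $\Phi^i_{w_0\lambda}=\iota_{i+1,\lambda}$.

Fix a word $(s_1,\dots,s_L)$ with $L=KN$, made of $K$ consecutive \emph{blocks}, each a reduced word of $w_0$. For $(j-1)N\le a\le jN$, the \emph{prefix} of $a$ in block $j$ is $u=r_{s_{(j-1)N+1}}\cdots r_{s_a}$. Put
\[
\sfL_{a,s}=\Phi^j_{u\varpi_s},\qquad\sfR_{a,s}=\Phi^{j+1}_{(u\varpi_s)^*}.
\]
At the border of two blocks, both choices of $j$ give the same covariants. For $a\ge1$, let $j(a)$ be the block containing the letter $s_a$, and put $\beta_a=u\alpha_{s_a}$, where $u$ is the prefix of $a-1$ in that block. Within each block, $\beta_a$ runs through all positive roots.

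\begin{dfn}
For $0\le a\le b\le L$ and $s\in S$, the \emph{minor} $\Delta_s(a,b)\in\cO$ is the bracket
\[
\Delta_s(a,b)=q^{\deg\sfL_{a,s}\cdot\deg\sfR_{b,s}/2}\,B_{\varpi_s}\circ(\sfL_{a,s}\sfR_{b,s}).
\]
Its reduction is denoted by $\bD_s(a,b)$.
\end{dfn}

The minor does not change when $a$ or $b$ moves across a letter other than $s$. We have $\Delta_s(0,L)=D_{n,\varpi_s}$ and $\Delta_s(jN,jN)=D_{j+1,\varpi_s}$. Pairing $\Phi^j_\gamma$ with $\Phi^{j+1}_{\delta^*}$ gives a corner invariant with degrees $\gamma_+$, $\gamma_-^*+\delta_+^*$, $\delta_-$, whose defect is $\gamma-\delta$. In particular,
\begin{equation}\label{e:defect}
\Delta_{s_a}(a-1,a)\ \text{ is a corner invariant of defect }\beta_a .
\end{equation}

\begin{prop}\label{p:nested}
Let $a\le a'\le b'\le b$. Then $O=\Delta_s(a,b)$ and $I=\Delta_t(a',b')$ $q$-commute. If both are brackets on the same pair of edges, say $O=\langle v_\gamma,v_\delta\rangle$ and $I=\langle v_{\gamma'},v_{\delta'}\rangle$, then
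\[
I\star O=q^{(\gamma,\gamma')-(\delta,\delta')}\,O\star I .
\]
\end{prop}

\begin{proof}
Let $f,g$ be the two covariants paired in $O$, and $f',g'$ those paired in $I$. By Lemma~\ref{l:braid} and \eqref{e:sameedge}, we have $f\prec f'$, $f\prec g'$, $f'\prec g$ and $g'\prec g$. Hence $f\prec I\prec g$. Since $I$ takes values in $\Bbbk$,
\[
IO=q^{\kappa(f,f')+\kappa(f,g')-\kappa(f',g)-\kappa(g',g)}\,OI .
\]
On a common pair of edges, the same two formulas show that this exponent equals $(\gamma,\gamma')-(\delta,\delta')+\omega(z_I,z_O)$, where $z_I$ and $z_O$ are the types.
\end{proof}

\subsection{The determinantal identity}

\begin{thm}\label{t:T}
All minors are nonzero, and $\bD_s(a,a)=1$. If $1\le a<b\le L$ and $s_a=s_b=s$, put
\[
A=\bD_s(a-1,b-1),\quad Z_+=\bigl[\bD_s(a-1,b)\,\bD_s(a,b-1)\bigr],\quad Z_-=\Bigl[\prod_{t\ne s}\bD_t(a,b)^{-c_{ts}}\Bigr].
\]
Then
\begin{equation}\label{e:T}
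\bD_s(a,b)=[A^{-1}Z_+]+[A^{-1}Z_-],\qquad[Z_+Z_-^{-1}]\,A=q_s^{-2}A\,[Z_+Z_-^{-1}].
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: an identity of brackets.} Let $1\le a\le b$ and $s_a=s_b=s$, where we allow $a=b$. We work on the edges $j(a)<j(b)+1$. Let $u$ and $w$ be the prefixes of $a-1$ and $b-1$ in the blocks $j(a)$ and $j(b)$. Write $\varpi=\varpi_s$, $B=B_\varpi$, and
\[
m=v_{u\varpi},\qquad m'=v_{ur_s\varpi},\qquad p=v_{(w\varpi)^*},\qquad p'=v_{(wr_s\varpi)^*}.
\]
The weight $\eta=\varpi+r_s\varpi=-\sum_{t\ne s}c_{ts}\varpi_t$ is dominant. We claim that
\begin{equation}\label{e:FZ}
\langle m,p\rangle\star\langle m',p'\rangle-q_s\,\langle m',p\rangle\star\langle m,p'\rangle=\langle v_{u\eta},v_{(w\eta)^*}\rangle ,
\end{equation}
where the four brackets on the left are formed from the covariants $\Phi$, and all three terms have the same type.

The vector $\zeta=v_\varpi\otimes v_{r_s\varpi}-q_sv_{r_s\varpi}\otimes v_\varpi$ is killed by all $E_t$. So $v_\eta\mapsto\zeta$ defines a map $\theta\colon V(\eta)\to V(\varpi)^{\otimes2}$. By Lemma~\ref{l:transport}, $\theta(v_{u\eta})=m\otimes m'-q_sm'\otimes m$. Define a map $\theta'\colon V(\varpi^*)^{\otimes2}\to V(\eta^*)$ by
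\[
(B\star B)\circ(\theta\otimes1)=B_\eta\circ(1\otimes\theta').
\]
By Lemma~\ref{l:bracket}(1), the left side of \eqref{e:FZ} is $\langle v_{u\eta},\theta'(p\otimes p')\rangle$. For $w=e$ the vector $p\otimes p'$ has weight $\eta^*$. Hence Lemma~\ref{l:transport} gives $\theta'(p\otimes p')=c\,v_{(w\eta)^*}$, with one constant $c$ for all $w\in W$ such that $w\le wr_s$.

To find $c$, take $u=e$ and $w=w_0r_s$. Then $m'=F_sm$, $p'=F_sp=v_{-\varpi}$ and $(w\eta)^*=-\eta$. Put $h=q^{(\varpi,\varpi)/2}$. By the invariance of $B$ and by (U1),
\begin{gather*}
B(m\otimes p')=h,\qquad B(m'\otimes p)=-q_sh,\qquad B(m\otimes p)=0,\\
\cR(m'\otimes p)=h^2\bigl(p\otimes m'-(q_s-q_s^{-1})\,p'\otimes m\bigr),\qquad\cR(m\otimes p)=h^2q_s^{-1}\,p\otimes m .
\end{gather*}
Therefore
\[
(B\star B)(\zeta\otimes p\otimes p')=-(q_s-q_s^{-1})h^4+q_sh^4=q_s^{-1}h^4=q^{(\eta,\eta)/2}=B_\eta(v_\eta\otimes v_{-\eta}).
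\]
Thus $c=1$, and \eqref{e:FZ} is proved.

\emph{Step 2: normalization.} We use lexicographic induction on $(a,b)$. The minor $\Delta_s(0,b)$ pairs two surjective covariants with disjoint supports, so it is nonzero. Also $\Delta_s(0,0)=D_{1,\varpi_s}$. For $a\ge1$, the assertions about $\Delta_s(a,b)$ reduce to an earlier pair unless $s_a=s_b=s$. In that case, write \eqref{e:FZ} as
\[
Y\star Y'=q_sC_++C_-,\qquad Y=\Delta_s(a-1,b-1),\quad Y'=\Delta_s(a,b),\quad C_+=\langle m',p\rangle\star\langle m,p'\rangle .
\]
By Lemma~\ref{l:bracket}(2) and Proposition~\ref{p:nested}, $C_-$ is the normalized product of an edge monomial and the $\Delta_t(a-1,b-1)^{-c_{ts}}$ with $t\ne s$. Moreover $Y\star C_-=C_-\star Y$.

If $a=b$, then $\langle m',p\rangle$ is a corner invariant of defect $-\beta_a$, so $C_+=0$. If $a<b$, we apply Proposition~\ref{p:nested}, noting that $q^{(\varpi,\varpi)-(\varpi,r_s\varpi)}=q_s$. It gives
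\[
C_+=[\Delta_s(a,b-1)\Delta_s(a-1,b)],\qquad Y\star C_+=q_s^2\,C_+\star Y .
\]
Let $z,z'$ be the types of $Y,Y'$, and put $\kappa=\omega(z,z')$. Both $C_\pm$ have type $z+z'$. So in either case $YC_+=q^\kappa q_s^2C_+Y$ and $YC_-=q^\kappa C_-Y$, and
\[
Y'=q^{\kappa/2}Y^{-1}(q_sC_++C_-)=[Y^{-1}C_+]+[Y^{-1}C_-].
\]
For $a=b$ the first summand is absent, and $Y'$ is an edge monomial by induction. For $a<b$ the two summands are nonzero and have different eigenvalues under conjugation by $Y$, so $Y'\ne0$. Taking reductions gives \eqref{e:T}. For its second formula, note that $[C_+C_-^{-1}]$ has degree $0$ and hence commutes with $\cD$.
\end{proof}

\section{Generators of the quantum configuration space}

\begin{thm}\label{t:gen}
Let $\cB\subset\cF$ be the subalgebra generated by $\cD$ and the minors $\Delta_{s_a}(a-1,a)$ for which $\beta_a$ is a simple root. Then $\cO\subset\cB$.
\end{thm}

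\begin{proof}
\emph{Step 1: corner invariants lie in $\cB$.} Fix the edges $i$ and $i+1$. By Lemma~\ref{l:corner}, we must show that $\psi(m)\in\cB$ for all weight vectors $m\in V(\lambda)$, and we know this for the lowest weight vector. So it suffices to show that $\psi(m)\in\cB$ implies $\psi(E_tm)\in\cB$.

Choose $a$ in block $i$ with $\beta_a=\alpha_t$. By \eqref{e:defect}, we have $\Delta_{s_a}(a-1,a)=\psi(p)$ for a vector $p$ of weight $w_0\mu+\alpha_t$ in some $V(\mu)$. It is nonzero by Theorem~\ref{t:T}. Hence $F_tp$ is a nonzero lowest weight vector, and $\psi(F_tp)\in\cD$. Only $\Theta_0$ and $\Theta_{\alpha_t}$ contribute to $\cR(m\otimes p)$. The map $\pi\circ\cR$ is a multiple of $\pi$, because the Cartan component has multiplicity one. Therefore
\[
\pi(p\otimes m)-(q_t-q_t^{-1})\,\pi(F_tp\otimes E_tm)\in\Bbbk\,\pi(m\otimes p).
\]
By Lemma~\ref{l:bracket}(2), for suitable types,
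\[
\psi(F_tp)\,\psi(E_tm)\in\Bbbk\,\psi(p)\psi(m)+\Bbbk\,\psi(m)\psi(p)\subset\cB .
\]
Thus $\psi(E_tm)\in\cB$.

\emph{Step 2: passing from one edge to the next.} Let $C_i$ be the collection of left $\cB$-linear combinations of edge covariants on edge $i$, with values in any module. It is stable under composition with maps. By \eqref{e:edge}, it is also stable under right multiplication by edge covariants on edge $i$.

We claim that $C_i\subset C_{i+1}$. Let $f=\{m\}^i$ take values in $M$. Let $M^\vee$ be the dual module for which $\mathrm{ev}\colon M\otimes M^\vee\to\Bbbk$ is a map. Take dual weight bases $(m_k)$ of $M$ and $(m^k)$ of $M^\vee$, so that $\sum_km^k\otimes m_k$ is invariant. Give $\{m^k\}^{i+1}$ and $\{m_k\}^{i+1}$ opposite degrees. By \eqref{e:edge}, $\sum_k\{m^k\}^{i+1}\{m_k\}^{i+1}$ is then the constant $\sum_km^k\otimes m_k$. Multiplying by $f$ on the left and contracting, we obtain
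\[
f=\sum_k\bigl(\mathrm{ev}\circ(f\{m^k\}^{i+1})\bigr)\,\{m_k\}^{i+1}.
\]
The coefficients are corner invariants up to factors in $\cD$, so the claim follows from Step~1.

The covariants $\iota_{i,\lambda}$ and $\iota_{i+1,\lambda}$ are edge covariants on edge $i$. By induction on $i$, the product $\iota_{1,x_1}\cdots\iota_{i+1,x_{i+1}}$ lies in $C_i$. Hence every covariant lies in $C_{n-1}$. An edge covariant with values in $\Bbbk$ lies in $\cD\cup\{0\}$, so every invariant lies in $\cB$.
\end{proof}

\section{Quantum cluster structure on \texorpdfstring{$\cO_q(\Conf_{K+2}\sA_G)$}{Oq(Conf(K+2))}}

\subsection{Seeds attached to sign sequences}
Let $\tau\in\{+,-\}^L$, where signs are also read as $\pm1$. Start from $(a_0,b_0)=(0,L)$. If $\tau_p=+$, the $p$-th \emph{step} lowers $b$ by one and removes the position $c=b_{p-1}$. If $\tau_p=-$, it raises $a$ by one and removes the position $c=a_p$. The \emph{letter} of the step is $s_c$. The pair $(s,m)$, said to be of \emph{level} $s$, is \emph{current} at time $p$ if exactly $m$ of the first $p$ steps have letter $s$.

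Let $N_s$ be the number of occurrences of $s$ in the word, and put
\[
J_0=\{(s,m)\mid0\le m<N_s\},\qquad J^\uf=\{(s,m)\in J_0\mid m\ge1\},\qquad J=J_0\sqcup J_1 .
\]
Here $J_1$ indexes the elements $D_{i,\varpi_t}$ with $i<n$, which we take as the variables $A_j$ for $j\in J_1$. For $(s,m)\in J_0$, put $A_{(s,m)}=\Delta_s(a_p,b_p)$, where $p$ is any time at which $(s,m)$ is current. These variables are nonzero and $q$-commute. The frozen ones are exactly the $D_{i,\varpi_t}$ with $1\le i\le n$.

Let $(e_j)$ be the standard basis of $\Z^J$, and let $e_{p,t}$ be the exponent vector of $\Delta_t(a_p,b_p)$. Thus $e_{p,t}=e_{(t,m)}$ if $(t,m)\in J_0$ is current. If $(t,N_t)$ is current, then this minor is the edge monomial $\Delta_t(a_L,a_L)$, and $e_{p,t}\in\Z^{J_1}$.

Suppose that step $p$ removes the position $c$ and has letter $s$. If $\beta_c=\alpha_t$ is simple, let $e_p^\ex$ be the basis vector of $D_{j(c),\varpi_t}$ when $\tau_p=-$, and that of $D_{j(c)+1,\varpi_t^*}$ when $\tau_p=+$. Otherwise let $e_p^\ex=0$. Put $g_p=\frac12\sum_{t\ne s}c_{ts}e_{p,t}-e_p^\ex$. The step contributes $\tau_p$ times the following vectors:
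\begin{equation}\label{e:rows}
\begin{array}{ll}
-e_{p,s}-g_p&\text{to the row of level $s$ that is current before it,}\\[2pt]
e_{p-1,s}+g_p&\text{to the row of level $s$ that is current after it,}\\[2pt]
\frac12c_{st}(e_{p-1,s}-e_{p,s})&\text{to the current row of each level $t\ne s$.}
\end{array}
\end{equation}
For $k\in J^\uf$, the row $\ve_k=(\ve_{kj})_{j\in J}$ of the exchange matrix $\cE(\tau)$ is the sum of the contributions it receives. Put $d_k=(\alpha_s,\alpha_s)$ for $k$ of level $s$. Then \eqref{e:rows} gives $\ve_{jk}d_k=-\ve_{kj}d_j$ for $j,k\in J^\uf$.

\begin{dfn}
The collection $\bi(\tau)$ consists of the variables $A_j$, their commutation matrix and $\cE(\tau)$. The \emph{reduced collection} $\overline\bi(\tau)$ is obtained by replacing $A_j$ with $\overline{A_j}$ for $j\in J_0$, and setting the $J_1$-columns of $\cE(\tau)$ equal to zero.
\end{dfn}

\begin{lem}\label{l:degree}
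Each row $\ve_k$ is integral, and $\sum_j\ve_{kj}\deg A_j=0$.
\end{lem}

\begin{proof}
Let $k=(s,m)$, and let $p<p'$ be the $m$-th and $(m+1)$-st steps with letter $s$. Put $h_r=\sum_tc_{ts}e_{r,t}$, and for $r=p,p'$ put
\[
y_r=e_{r-1,s}+e_{r,s}+\sum_{t\ne s}c_{ts}e_{r,t}-e_r^\ex .
\]
The contributions to $\ve_k$ are $\tau_p(y_p-\frac12h_p)$, then $\frac12\tau_r(h_{r-1}-h_r)$ for $p<r<p'$, and finally $-\tau_{p'}(y_{p'}-\frac12h_{p'-1})$. Their sum is the integral vector
\begin{equation}\label{e:closed}
\ve_k=\tau_py_p-\tau_{p'}y_{p'}+\sum_{p\le r<p'}\tfrac12(\tau_{r+1}-\tau_r)\,h_r .
\end{equation}

Extend $e_j\mapsto\deg A_j$ linearly to $\deg\colon\Z^J\to P^n$. Put $\theta_r=\sum_tc_{ts}\deg\sfL_{a_r,t}$ if $\tau_r=+$, and $\theta_r=-\sum_tc_{ts}\deg\sfR_{b_r,t}$ if $\tau_r=-$. A positive step fixes $a$ and a negative step fixes $b$, so
\[
\theta_{r+1}-\theta_r=\tfrac12(\tau_{r+1}-\tau_r)\deg h_r .
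\]
Hence the degree of \eqref{e:closed} telescopes to $0$, provided that $\tau_r\deg y_r=\theta_r$ for $r=p,p'$. This says that the part of $\deg y_r$ coming from the moving endpoint cancels against $e_r^\ex$. Let step $r$ remove the position $c$, and let $u$ be the prefix of $c-1$ in block $j(c)$. The required cancellation is
\[
(u\varpi_s)_\pm+(ur_s\varpi_s)_\pm+\sum_{t\ne s}c_{ts}(u\varpi_t)_\pm=
\begin{cases}\varpi_{t'}&\text{if }u\alpha_s=\alpha_{t'},\\0&\text{if $u\alpha_s$ is not simple.}\end{cases}
\]
Without the subscripts $\pm$, the left side is zero. Pair the weights $u\varpi_s$, $ur_s\varpi_s$ and $u\varpi_t$ with a simple coroot $\alpha_{t'}^\vee$. If $u^{-1}\alpha_{t'}\ne\pm\alpha_s$, the values are all $\ge0$ or all $\le0$, so the coefficient of $\varpi_{t'}$ is still zero. Otherwise $u^{-1}\alpha_{t'}=\alpha_s$, because $u\alpha_s>0$. The values are then $1$, $-1$ and $0$, and the coefficient is $1$.
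\end{proof}

\subsection{Two moves}
Any two sign sequences are connected by changes of the last sign and exchanges of adjacent signs.

\begin{lem}\label{l:moves}
Changing the last sign of $\tau$ does not change $\overline\bi(\tau)$. Suppose that $\tau'$ arises from $\tau$ by replacing adjacent signs $(+,-)$ with $(-,+)$.
\begin{enumerate}
\item If the two steps have different letters, then $\overline\bi(\tau')=\overline\bi(\tau)$.
\item If both have letter $s$, let $k$ be the index of level $s$ that is current between them. Then the variables and the exchange matrix of $\overline\bi(\tau')$ arise from those of $\overline\bi(\tau)$ by the mutation formulas \eqref{e:mut} at $k$.
\end{enumerate}
\end{lem}

\begin{proof}
We compute modulo $\Z^{J_1}$. The last step affects no variable. It contributes to at most one row in $J^\uf$, and this contribution lies in $\Z^{J_1}$.

(1) The variables are unchanged. Let $s$ be the letter of the positive step and $t$ that of the negative one. Only entries between these two levels could change. Let $t^0,t^1$ be the indices of level $t$ that are current before and after the two steps. In either order, the earlier row of level $s$ receives $-\frac12c_{ts}e_{t^0}$ in level $t$, and the later one receives $\frac12c_{ts}e_{t^1}$. The same computation, with opposite signs, applies to the rows of level $t$.

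(2) Let $l,k,r$ be the three successive indices of level $s$, and let $g$ be the common class of $g_p$ for the two steps. No other step contributes to row or column $k$. In the order $(+,-)$, the two steps contribute
\[
\begin{array}{ll}
e_l+e_r+2g&\text{to row $k$,}\\[2pt]
-e_k-g&\text{to each of the rows $l$ and $r$,}\\[2pt]
\frac12c_{st}(e_l-2e_k+e_r)&\text{to the current row of level $t\ne s$.}
\end{array}
\]
In the order $(-,+)$ they contribute the negatives of these vectors. Since $[\ve_k]_+=e_l+e_r$ and $[-\ve_k]_+=-2g$, this is matrix mutation at $k$. If the two steps start at $(a-1,b)$, then the variable at $k$ changes from $\bD_s(a-1,b-1)$ to $\bD_s(a,b)$, and \eqref{e:T} is the exchange relation.
\end{proof}

\begin{prop}\label{p:reduced}
The collections $\overline\bi(\tau)$ are mutation equivalent quantum seeds in $\cF$, and their quantum cluster algebra contains $\cO^\times$.
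\end{prop}

\begin{proof}
In this proof, $A_j$, $\Lambda$ and $\ve_k$ refer to the reduced collection.

\emph{Compatibility.} For $k\in J^\uf$, define a linear form on $\Z^J$ by
\[
\partial_k(e_j)=\Lambda(\ve_k,e_j)+d_k\delta_{kj}.
\]
We must show that $\partial_k=0$. First consider the situation of Lemma~\ref{l:moves}(2). The second formula of \eqref{e:T} gives $\partial_k(e_k)=0$. For $j\ne k$, the new variable $A'_k$ $q$-commutes with $A_j$, since both belong to $\overline\bi(\tau')$. The two monomials whose sum is $A'_k$ must therefore have the same eigenvalue under conjugation by $A_j$. This says that $\partial_k(e_j)=0$. So $\partial_k=0$.

The same observation shows that $\Lambda'(e_i,e_j)=\Lambda(e'_i,e'_j)$, where $\Lambda'$ belongs to $\tau'$ and the $e'_j$ are as in \eqref{e:lattice}. Combine this with \eqref{e:lattice}, with $\partial_k=0$ and with $[-\ve_{jk}]_+d_k=[\ve_{kj}]_+d_j$. We obtain
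\[
\partial'_j(e_l)=\partial_j(e'_l)\qquad\text{for all }j\in J^\uf,\ l\in J .
\]
Hence, for each $j$ separately, whether $\partial_j$ vanishes is independent of $\tau$.

Finally, every $(s,m)\in J^\uf$ occurs as $k$ for some $\tau$. Indeed, let $a<b$ be the first and the $(N_s-m+1)$-st positions of $s$ in the word. Take a path that reaches $(a-1,b)$ and continues with $(+,-)$. This proves compatibility for all words and all $\tau$.

\emph{Independence.} Append one more block to the word. The algebra for $n$ vertices is the part of the algebra for $n+1$ vertices with $x_{n+1}=0$, and the old minors and their reductions are unchanged. For the sign sequence $(+^N,\tau)$, all the old variables indexed by $J_0$ are unfrozen. By compatibility for the longer word, Laurent monomials in the $A_j$ with different $J_0$-exponents have different eigenvalues under conjugation by some $X_k$. Monomials with the same $J_0$-exponents and different $J_1$-exponents have different degrees. So the Laurent monomials are linearly independent.

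\emph{Generation.} Every interval $(a-1,a)$ lies on some path, so $\bD_{s_a}(a-1,a)$ is a variable of some $\overline\bi(\tau)$. By Lemma~\ref{l:moves}, the skew field generated by the variables of $\overline\bi(\tau)$ is independent of $\tau$. By Theorem~\ref{t:gen}, it is $\cF$. Thus the $\overline\bi(\tau)$ are mutation equivalent quantum seeds, and their cluster algebra contains $\cB\supset\cO$. It also contains the inverse of $D_{n,\varpi_s}=\Delta_s(0,L)$. By Lemma~\ref{l:bracket}(2), each $D_{n,\lambda}$ is a monomial in these elements. So the cluster algebra contains $\cO^\times$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{t:main}
For every word as above and every $\tau$, the collection $\bi(\tau)$ is a quantum seed in $\cF$, and
\[
\cO_q(\Conf_{K+2}^\times\sA_G)\subset A_q(\bi(\tau)).
\]
The seeds $\bi(\tau)$ and $\overline\bi(\tau)$ have the same quantum cluster algebra and the same quantum upper cluster algebra.
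\end{thm}

\begin{proof}
The variables of $\bi(\tau)$ and $\overline\bi(\tau)$ differ by a unitriangular monomial substitution, so they are free generators of the same quantum torus. By Lemma~\ref{l:degree}, the element $X_k$ of $\bi(\tau)$ has degree $0$. Hence it commutes with $\cD$ and equals its reduction, which is the element $X_k$ of $\overline\bi(\tau)$. So compatibility carries over, and $\bi(\tau)$ is a quantum seed.

Consider a seed with homogeneous variables in which all $X_k$ have degree $0$. The two terms of each exchange relation have equal degrees, so the relation can be reduced term by term. By \eqref{e:lattice}, the mutated seed again has homogeneous variables and elements $X_k$ of degree $0$. The $J_0$-columns of the mutated matrix depend only on the old $J_0$-columns. Thus reduction commutes with every sequence of mutations. Corresponding cluster variables differ by edge monomials, so the two seeds define the same algebras. Now apply Proposition~\ref{p:reduced}.
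\end{proof}

\subsection{The reverse inclusion}

\begin{thm}\label{t:equal}
We have $\cO_q(\Conf_{K+2}^\times\sA_G)=A_q(\bi(\tau))=U_q(\bi(\tau))$.
\end{thm}

\begin{proof}
We work in the seed $\overline\bi(+,\dots,+)$. Its variables outside $\cD$ are $Y_b=\bD_{s_b}(0,b)$ for $1\le b\le L$, and we index them by $b$. Let $b^+$ and $b^-$ be the next and the previous position of the letter $s_b$. Put $Y_{b^-}=1$ if there is no previous one. The index $k$ is unfrozen exactly when $k^+$ exists. By \eqref{e:closed}, $X_k$ then contains $Y_{k^+}$ with exponent $1$, and it contains no $Y_l$ with $l>k^+$.

Let $\cT$ be the quantum torus of this seed, and let $\cT_{\le b}$ be the subtorus generated by $\cD$ and $Y_1,\dots,Y_b$. Let $\cT_k$ be the torus obtained by mutating at $k$, and put $\mathcal V=\cT\cap\bigcap_k\cT_k$. By Theorem~\ref{t:main} and the Laurent phenomenon,
\[
\cO^\times\subset A_q(\bi(\tau))\subset U_q(\bi(\tau))\subset\mathcal V .
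\]
We prove that $\mathcal V\subset\cO^\times$, using two observations.

(a) Let $Y'_k$ be the mutated variable, and let $\cT^{(k)}$ be the torus in the variables other than $Y_k$. Compare the eigenspaces of conjugation by $X_k$ in $\cT$ and in $\cT_k$. We see that $y\in\cT$ lies in $\cT_k$ if and only if, for every $r>0$, its component of degree $-r$ in $Y_k$ lies in $\cT^{(k)}(Y'_k)^r$. The two terms of $Y'_k$ have degrees $0$ and $1$ in $Y_{k^+}$. Consequently, if $y\in\mathcal V$ and the exponents of $Y_{k^+}$ in $y$ lie between $0$ and $h$, then the exponents of $Y_k$ in $y$ are at least $-h$.

(b) Let $s=s_b$ and $z_b=\bD_s(b-1,b)\in\cO^\times$. We claim that
\[
z_b\in\Bbbk^\times Y_{b^-}^{-1}Y_b+\cT_{\le b-1}.
\]
Let $\cF'$ be the skew field generated by $\cT_{\le b-1}$. By \eqref{e:T} and induction, it contains all $\bD_t(a,b')$ with $b'<b$. By \eqref{e:T} and induction on $a<b$,
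\[
\bD_s(a,b)\in\Bbbk^\times\,\bD_s(a,b-1)\,\bD_s(0,b-1)^{-1}\,Y_b+\cF' .
\]
Take $a=b-1$, and use $z_b\in\cT$ and $\cT\cap\cF'=\cT_{\le b-1}$. This proves the claim.

We now show by induction on $b$ that every $y\in\mathcal V\cap\cT_{\le b}$ lies in $\cO^\times$. For $b=0$ this is clear. If $b$ is unfrozen, then $y$ has no negative powers of $Y_b$, by (a) with $h=0$. If $b$ is frozen, we arrange this by multiplying $y$ by a power of the unit $Y_b$. So we may write $y=\sum_{l=0}^hy_lY_b^l$ with $y_l\in\cT_{\le b-1}$. Put $y'=y_hY_{b^-}^h$.

We check that $y'\in\cT_k$ for every unfrozen $k$. If $k^+<b$, then $Y'_k$ does not involve $Y_b$. The criterion in (a) then passes from $y$ to $y_h$, and $Y_{b^-}\in\cT_k$. If $k^+\ge b$, then $y'$ has no negative powers of $Y_k$, by the last assertion of (a).

Hence $y'\in\mathcal V\cap\cT_{\le b-1}\subset\cO^\times$. By (b), subtracting a suitable scalar multiple of $y'z_b^h\in\cO^\times$ from $y$ removes the term $y_hY_b^h$, and leaves a polynomial in $Y_b$ of smaller degree. Induction on $h$ completes the proof.
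\end{proof}

\appendix

\section{Quantum cluster algebras}\label{a:qca}

We follow \cite{BZ}, with the sign conventions of \cite{IO}. Let $(A_j)_{j\in J}$ be nonzero elements of $\cF$ with $A_iA_j=q^{\Lambda(e_i,e_j)}A_jA_i$, where $\Lambda$ is a $\frac1d\Z$-valued skew form on $\Z^J$. Let $\cE$ be an integer matrix with rows $\ve_k\in\Z^J$ for $k\in J^\uf$. Put $A^{\boldsymbol a}=[\prod_jA_j^{a_j}]$ and $X_k=A^{\ve_k}$. These data form a \emph{quantum seed} in $\cF$ if the following hold:
\begin{itemize}
\item (compatibility) $\Lambda(\ve_k,e_j)=-d_k\delta_{kj}$ for some $d_k>0$;
\item the monomials $A^{\boldsymbol a}$ are linearly independent;
\item the $A_j$ generate $\cF$ as a skew field over $\Bbbk$.
\end{itemize}
Mutation at $k\in J^\uf$ replaces $A_k$ by $A'_k$ and negates row and column $k$ of $\cE$. It is given by
\begin{equation}\label{e:mut}
\begin{aligned}
A'_k&=A^{-e_k+[\ve_k]_+}+A^{-e_k+[-\ve_k]_+},\\
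\ve'_{ij}&=\ve_{ij}+[\ve_{ik}]_+[\ve_{kj}]_+-[-\ve_{ik}]_+[-\ve_{kj}]_+\qquad(i,j\ne k),
\end{aligned}
\end{equation}
where $[\,\cdot\,]_+$ is the componentwise positive part. The result is again a quantum seed \cite[Proposition~4.7]{BZ}. Put $e'_k=-e_k+[\ve_k]_+$, and $e'_j=e_j$ for $j\ne k$. Substituting in \eqref{e:mut} gives
\begin{equation}\label{e:lattice}
\sum_l\ve'_{kl}e'_l=-\ve_k,\qquad\sum_l\ve'_{jl}e'_l=\ve_j+[-\ve_{jk}]_+\,\ve_k\quad(j\ne k).
\end{equation}

The $\Bbbk$-algebra $A_q(\bi)$ is generated by the variables of all seeds obtained from $\bi$ by mutations, together with the inverses of all frozen variables. The algebra $U_q(\bi)$ is the intersection of the quantum tori of these seeds. In \cite{IO} they are written $A_q(\bi;J^{\mathrm{fr}})$ and $U_q(\bi;J^{\mathrm{fr}})$. The Laurent phenomenon $A_q(\bi)\subset U_q(\bi)$ \cite[Corollary~5.2]{BZ} is used only in Theorem~\ref{t:equal}.

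\section{Comparison with the seeds of Ishibashi and Oya}\label{a:compare}

We unwind the definitions in \cite{IO} to check that their collection is one of our $\bi(\tau)$, scalars included. It depends on reduced words $\bs_1,\dots,\bs_K$ of $w_0$, one for each triangle of a zigzag triangulation. Triangle $2l-1$ has the vertices $l,\,n-l,\,n-l+1$, and triangle $2l$ has the vertices $l,\,l+1,\,n-l$. Take the word with blocks
\[
(\bs_2^*)^\op,\ (\bs_4^*)^\op,\ \dots,\ \bs_3^\op,\ \bs_1^\op,\qquad\text{and}\qquad\tau=(+^N,-^N,+^N,\dots).
\]
Here $\op$ reverses a word, and $*$ applies the diagram involution to each letter. The letters of the steps, with a bar on the negative ones, spell their signed word $\bs_1*(\overline\bs_2^*)^\op*\bs_3*\cdots$.

\subsection*{The exchange matrix}
Rule \eqref{e:rows} lists the entries of the elementary quivers of \cite[Appendix~B]{IO}, and summing over the steps is their amalgamation. The vector $e_p^\ex$ is the extra vertex, which they keep exactly when the associated root is simple. Their indices $(s,m)$ with $m<N_s$ form our $J_0$. Their remaining indices form our $J_1$: the indices $(s,N_s)$ belong to edge $\lfloor K/2\rfloor+1$, and the extra vertices belong to the other edges.

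\subsection*{The variables}
Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. We have $B_\lambda(F_sm\otimes p)=-B_\lambda(m\otimes F_sK_sp)$. For $k=\langle\alpha_s^\vee,\gamma\rangle\ge0$, this gives $B_\lambda(v_{r_s\gamma}\otimes v_{-r_s\gamma})=(-q_s)^kB_\lambda(v_\gamma\otimes v_{-\gamma})$. Hence
\begin{equation}\label{e:low}
B_\lambda(v_{w_0\lambda}\otimes v_{\lambda^*})=(-1)^{\langle2\rho^\vee,\lambda\rangle}q^{(2\rho,\lambda)+(\lambda,\lambda)/2}.
\end{equation}

Consider an odd triangle with reduced word $(t_1,\dots,t_N)$. Let $\varpi=\varpi_s$ and $\delta=r_{t_N}\cdots r_{t_{j+1}}\varpi$, where $0\le j\le N$. The corresponding variable of \cite[Section~8]{IO} is an invariant $A$ of degree $(\varpi,\delta_+^*,\delta_-)$, specified by its image under the quantum Wilson line. Written out, the specification says that for all $X\in\Uq$,
\[
A\bigl(v_{w_0\varpi}\otimes X(v_{\delta_+^*}\otimes v_{-\delta_-^*})\bigr)=(-1)^{\langle2\rho^\vee,\varpi\rangle}q^{(2\rho,\varpi)+\frac12(\varpi,\varpi)+\frac12(\delta_+,\delta_-)}\,\xi(Xv_{\delta^*}),
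\]
where $\xi$ takes the coefficient of $v_{\varpi^*}$. By \eqref{e:low}, the invariant $B_\varpi\circ(1\otimes\Phi_{\delta^*})$ satisfies this equation. It is our minor of level $s$ after $j$ steps in this triangle.

For an even triangle, \cite{IO} applies twice the rotation
\[
(\sigma\phi)(p\otimes m)=(-1)^{\langle2\rho^\vee,\wt p\rangle}q^{-(2\rho,\wt p)}\,\phi(m\otimes p),
\]
which moves the last tensor factor to the front. This turns $B_\varpi\circ(1\otimes\Phi_{\delta^*})$ into $(\sigma B_\varpi)\circ(\Phi_{\delta^*}\otimes1)$. The pairing $\sigma B_\lambda$ is invariant, because the square of the antipode is conjugation by $K_{-2\rho}$. By \eqref{e:low} it equals $B_{\lambda^*}$. So the rotated variable is $B_{\varpi^*}\circ(\Phi_{\delta^*}\otimes1)$, which is our minor of level $s^*$ after $N-j$ steps in this triangle.

Finally, $\sigma B_\lambda=B_{\lambda^*}$ shows that their elements $D_{i;\lambda}$ are our $D_{i,\lambda^*}$ for $i<n$ and our $D_{n,\lambda}$ for $i=n$. The frozen variables and the localizations therefore agree as well.

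\end{document}
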